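\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Prog}{\mathcal{P}}
\newcommand{\tcap}{\mathsf{cap}}
\newcommand{\seg}{\mathsf{seg}}
\newcommand{\tg}{\mathsf{tag}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\nil}{\mathsf{nil}}

\title{Linear-Space Traceback with Constant Overhead\\ Using Capped Path Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Viterbi algorithm computes the weight of an optimal path through an $m$-state automaton, on an input of length $n$, in $O(m)$ words of memory. Known methods for reporting the path itself pay either a factor $n^{\Omega(1)}$ in memory or a factor close to $\log n$ in time.

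We show that neither is needed. Two runs of the forward algorithm and $O(m+\sqrt{nm})$ words suffice. If $n$ is polynomial in $m$, then a constant number of runs and $O(m)$ words suffice. Both bounds follow from a general simulation. A program that builds paths by copying and extending them, in time $T$ and space $S$, can write out its result in time $O(pT)$ and space $O(S+pT^{1/p})$, for any $p\ge2$. The simulation maintains a small summary of the tree of candidate paths, and cuts this tree by counting descendants instead of input positions.

As consequences, we obtain linear-space alignment of a sequence to a regular expression or to a cyclic graph, within the time needed for the score. We also prove that the number of runs is asymptotically optimal, and that the two-pass space bound is optimal up to the word size.
\end{abstract}

\section{Introduction}

\emph{Traceback} is the problem of reporting an optimal solution of a dynamic program when the forward computation only yields its value. The standard instance is Viterbi decoding~\cite{viterbi}. We are given an automaton with $m$ states and $e\ge m$ weighted transitions, for example a hidden Markov model, and an input $x_1\ldots x_n$. We want a path of least weight that reads the input. The following loop solves the problem, where $D[q]$ is the best weight of a path to state $q$, and $r_q$ holds that path:
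\begin{center}
\begin{tabular}{l}
\textbf{for} $t=1$ \textbf{to} $n$ \textbf{do}\\
\quad\textbf{for} each state $q$ \textbf{do}\\
\qquad choose $q'$ minimizing $D[q']+\mathit{weight}(q',x_t,q)$\\
\qquad $D'[q]\gets D[q']+\mathit{weight}(q',x_t,q)$;\quad $r'_q:=r_{q'}\cdot q$\\
\quad exchange the roles of $(D,r)$ and $(D',r')$
\end{tabular}
\end{center}
The weights take $O(ne)$ time and $O(m)$ words. The paths take $\Theta(nm)$ words in the worst case, although only one of them is wanted in the end.

For the alignment of two strings, Hirschberg~\cite{hirschberg} showed that linear space suffices at a constant factor in time. He finds the middle of the path and recurses. The two subproblems use disjoint parts of both strings, so the work halves from one level to the next. In an automaton, both halves of the path may use all states, and every level costs a full run. Myers and Miller~\cite{myersmiller} paid this logarithmic factor in 1989 for approximate matching of regular expressions, and it is still present in recent space-efficient Viterbi decoders~\cite{sieve}. Checkpointing avoids the factor but does not reach linear space. Up to constant factors, the trade-offs are as follows:
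\begin{center}
\begin{tabular}{lll}
Method & Runs & Words of memory\\ \hline
Table of back pointers & $1$ & $nm$\\
Pruned tree of back pointers~\cite{treeterbi,sramek} & $1$ & $nm$ (worst case)\\
Checkpoints on $p$ levels~\cite{binder,grice,tarnas} & $p$ & $p\,m\,n^{1/p}$\\
Recursion on the middle~\cite{myersmiller,sieve} & $\log n$ & $m+\log n$\\
This paper & $p$ & $m+p\,(nm)^{1/p}$
\end{tabular}
\end{center}
To our knowledge it has been open whether Hirschberg's theorem extends to automata, that is, whether the path can be found in $O(ne)$ time and $O(n+m)$ space. We prove that it does.

Our starting point is the work on regular expression parsing in Rasmussen's dissertation~\cite{thesis}, which is joint with Grathwohl, Henglein and others~\cite{twopass,optimal,kleenex}. It views the candidate paths as one \emph{path tree}, and separates that tree into a skeleton of size $O(m)$ and the long strings that label the skeleton's edges. We keep a skeleton in the first pass, discard the strings, and recompute the wanted ones in a second pass. The branching nodes used in~\cite{kleenex} are not a sufficient skeleton for this purpose. They forget the branches that have died, and those are what the second pass would have to buffer. We instead cut the tree below a node once that node has acquired $\theta$ descendants. A tree with $N$ nodes has room for only $N/\theta$ such groups of descendants, and the second pass never needs more than one of them at a time.

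\subsection{Contributions}

We contribute the following:
\begin{enumerate}
\item A simulation of programs that build their result by copying and extending strings. For a program with time $T$, space $S$ and $N\le T$ extensions, it takes time $O(pT)$ and space $O(S+pN^{1/p})$ (Theorem~\ref{thm:main}). When $T$ is polynomial in $S$, traceback thus costs only a constant factor in both resources.
\item Viterbi decoding, alignment to regular expressions and alignment to arbitrary sequence graphs in $O(ne)$ time and $O(m+n^\varepsilon)$ space, for any fixed $\varepsilon>0$ (Corollary~\ref{cor:uses}).
\item A lower bound showing that, with $M\ge\log^2N$ words, the overhead of the simulation must be of order $\log N/\log M$. This matches our upper bound (Corollary~\ref{cor:tight}).
\item A lower bound of $\Omega(\sqrt{nm})$ bits for two-pass decoding (Theorem~\ref{thm:twopass}).
\end{enumerate}

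\subsection{Overview}

Section~\ref{sec:programs} defines register programs and their path trees. Section~\ref{sec:caps} shows how a single run splits a path into parts that are cheap to recover. Section~\ref{sec:algorithm} contains the main algorithm, and Section~\ref{sec:example} illustrates it. Use cases follow in Section~\ref{sec:uses} and lower bounds in Section~\ref{sec:lower}. Related and future work are discussed in Section~\ref{sec:discussion}.

\section{Register Programs}
\label{sec:programs}

We work on a word RAM with read-only input and a write-only output stream. Space means working memory, counted in words. A word can hold an input position or a step count. Weights occupy $O(1)$ words and are added and compared exactly in constant time. Logarithms are binary.

\begin{definition}[Register program]
A \emph{register program} is a deterministic RAM program that has, in addition to its ordinary memory, \emph{registers} $r_0,\ldots,r_R$. Each register holds a string of machine words and is initially empty. The only instructions that involve registers are
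\[
r_i:=r_j\quad\text{(copy)},\qquad r_i:=r_j\cdot a\quad\text{(append)},\qquad \textbf{return }r_j,
\]
where $i\ge1$, and where $i$, $j$ and $a$ may be computed by the program. The returned string is the \emph{result}. Each instruction counts as one step, and the contents of the registers do not count as space.
\end{definition}

The program cannot inspect its registers, so it can be executed without storing them. Its time and space are therefore those of computing the optimal \emph{value}. The loop in the introduction is a register program with $R=2m$.

\medskip\noindent\textbf{Proviso.} We fix a register program $\Prog$ and an input, on which $\Prog$ takes time at most $T$ and space at most $S$, and makes at most $N$ appends. We assume $1\le R\le S\le T$ and $1\le N\le T$. The bounds $S$ and $N$ are known in advance; otherwise one extra run determines them.

\begin{definition}[Path tree]
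The \emph{path tree} has root $0$, and initially every register \emph{holds} the root. A copy $r_i:=r_j$ makes $r_i$ hold the node held by $r_j$. The $x$-th append, say $r_i:=r_j\cdot a$, creates the node $x$ with label $a$. Its parent $\pi(x)$ is the node held by $r_j$, and afterwards $r_i$ holds $x$. The return instruction is treated as a last append, which creates the node $N+1$ with an empty label.
\end{definition}

Note that $\pi(x)<x$. Every node counts as its own descendant. For a descendant $v$ of $u$, let $\seg(u,v)$ be the string of labels on the path from $u$ to $v$, without the label of $u$. By induction on the number of steps, a register that holds $x$ contains $\seg(0,x)$. The result of $\Prog$ is hence $\seg(0,N+1)$.

\begin{definition}[Configuration]
The \emph{configuration at} a node $u>0$ consists of the number $u$, the index of the register that holds $u$, and the ordinary memory and program counter, all taken immediately after $u$ is created. The configuration at $0$ is the initial one.
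\end{definition}

A configuration takes $O(S)$ words. It determines the rest of the execution, and it tells us which registers hold $u$.

\section{Capped Path Trees}
\label{sec:caps}

We measure the difficulty of recovering $\seg(u,v)$ by the number of descendants of $u$ that must be stored before the parent of $v$ is certain to be among them.

\begin{definition}[Cap, hop]
Let $\theta\ge1$ be an integer. The \emph{cap} $\tcap_\theta(u)$ is the set of the $\theta$ smallest descendants of $u$, or of all descendants if there are fewer. A pair of nodes $(u,v)$ is a \emph{$\theta$-hop} if $\pi(v)\in\tcap_\theta(u)$.
\end{definition}

The pair $(0,N+1)$ is a $\theta$-hop for every $\theta\ge N+1$. At the other extreme, a $1$-hop is an edge of the path tree. A hop may span arbitrarily many steps of $\Prog$, since nodes outside the cap are not counted.

Algorithm~\ref{alg:split} refines a $B$-hop into a short sequence of $\theta$-hops. It divides $\tcap_B(u)$ into \emph{pieces} while the nodes are being created. The members of a piece are not stored. Its record contains only its root, the label of its root, its size, a pointer to a parent piece, and the number of registers tagged with it. A piece is \emph{full} if its size is $\theta$.

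\begin{algorithm}[t]
\caption{Splitting a hop.}\label{alg:split}
\textbf{Input:} The configuration $\kappa$ at $u$, a node $v$ such that $(u,v)$ is a $B$-hop, and a threshold $\theta$.\\
\textbf{Output:} Nodes $u=w_0,\ldots,w_\ell=v$ and the labels of $w_1,\ldots,w_\ell$. On return, $\kappa$ is the configuration at $v$.
\begin{algorithmic}[1]
\Function{Split}{$\kappa,v,B,\theta$}
\State create a piece with root $u$, size $1$ and no parent; $c\gets1$
\State tag the registers that hold $u$ with this piece, and all others with $\nil$
\Loop
  \State execute the next instruction of $\Prog$ on $\kappa$
  \If{it is $r_i:=r_j$}
    \State $\tg[i]\gets\tg[j]$
  \ElsIf{it is $r_i:=r_j\cdot a$ and creates the node $x$}
    \State $P\gets\tg[j]$
    \If{$x=v$}
      \State \Return the roots of the pieces from the first piece down to $P$, then $v$
    \ElsIf{$P=\nil$ or $c=B$}
      \State $\tg[i]\gets\nil$
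    \ElsIf{$P$ is not full}
      \State $\size(P)\gets\size(P)+1$; $\tg[i]\gets P$; $c\gets c+1$ \Comment{$x$ joins $P$}
    \Else
      \State $\tg[i]\gets$ a new piece with root $x$, size $1$ and parent $P$; $c\gets c+1$
    \EndIf
  \EndIf
  \State if a piece that is not full has lost its last tag, release its record
\EndLoop
\EndFunction
\end{algorithmic}
\end{algorithm}

Call a node \emph{marked} if it has been placed in a piece, either as a root or by joining. In the next lemma, pieces are sets of nodes and persist after their records are released.

\begin{lemma}[Piece invariant]\label{lem:invariant}
The following hold until $v$ is created.
\begin{enumerate}
\item[(i)] The marked nodes are the nodes of $\tcap_B(u)$ created so far, and there are $c$ of them.
\item[(ii)] The tag of a register is the piece containing the node it holds, or $\nil$ if that node is unmarked.
\item[(iii)] A piece with root $w$ is a subset of $\tcap_\theta(w)$. If it is not full, it contains every marked descendant of $w$.
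\item[(iv)] If a piece has root $w\ne u$, then its parent contains $\pi(w)$ and was full when $w$ was created.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially $u$ has no proper descendants, and the claims hold. A copy preserves them. Consider an append that creates $x\ne v$.

If $c=B$, then all of $\tcap_B(u)$ has been created, and $x$ is correctly left unmarked. If $c<B$, then by (i) every existing descendant of $u$ is marked. So $x$ is a descendant of $u$ exactly when $\pi(x)$ is marked, which by (ii) means $P\ne\nil$. In that case $x$ is the $(c+1)$-th descendant of $u$ and belongs to $\tcap_B(u)$. This proves (i) and (ii). Claim (iv) is immediate from the rule for creating pieces.

For (iii) we may assume that $x$ becomes marked, so that all earlier descendants of $u$ are marked. A new piece $\{x\}$ satisfies (iii). Let $P'$ be an existing piece with root $w$ that is not full. If $x$ is a descendant of $w$, then $\pi(x)$ is a marked descendant of $w$ and lies in $P'$. Hence $P=P'$ and $x$ joins $P'$. This preserves the second part of (iii).

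Finally, suppose that $x$ joins a piece $P$ with root $w$. Then $x$ is a descendant of $w$, since $\pi(x)\in P$. All earlier descendants of $w$ are marked and thus lie in $P$, so there are fewer than $\theta$ of them. Therefore $x\in\tcap_\theta(w)$.
\end{proof}

\begin{proposition}[Splitting]\label{prop:split}
Let $(u,v)$ be a $B$-hop. Then \textsc{Split} returns nodes $u=w_0<w_1<\cdots<w_\ell=v$ such that
\begin{enumerate}
\item[(a)] $(w_{i-1},w_i)$ is a $\theta$-hop for $1\le i\le\ell$;
\item[(b)] $w_i-w_{i-1}\ge\theta$ for $1\le i<\ell$;
\item[(c)] $\ell\le B/\theta+1$.
\end{enumerate}
It uses $O(R+B/\theta)$ words besides $\kappa$. It takes time $O(R+t)$, where $t$ is the number of steps of $\Prog$ from the creation of $u$ to the creation of $v$.
\end{proposition}

\begin{proof}
Since $\pi(v)\in\tcap_B(u)$, the tag $P$ is not $\nil$ when $v$ is created. Let $P_0,\ldots,P_{\ell-1}=P$ be the chain of pieces from the first piece to $P$, and let $w_i$ be the root of $P_i$. By (ii) and (iv) of Lemma~\ref{lem:invariant} we have $\pi(w_i)\in P_{i-1}$ for $1\le i\le\ell$. Then (iii) gives (a).

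For $1\le i<\ell$, the piece $P_{i-1}$ was full when $w_i$ was created. Its $\theta$ nodes lie between $w_{i-1}$ and $w_i-1$, which gives (b). The full pieces are disjoint subsets of $\tcap_B(u)$, so there are at most $B/\theta$ of them. This gives (c).

A piece that is not full is not the parent of any piece. Once it has no tag, it can never be accessed again, so releasing its record is safe. After each instruction, the remaining records belong to at most $B/\theta$ full pieces and at most $R+1$ tagged pieces. Records have constant size and are allocated from an array with a free list. An instruction changes at most one tag and thus takes constant time. Initialization takes time $O(R)$, and building the returned list takes time $O(\ell)=O(t)$.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

We apply \textsc{Split} with decreasing thresholds until every hop is an edge. Fix an integer $p\ge2$, and put
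\[
k=\lceil(N+1)^{1/p}\rceil,\qquad M=\max(S,k),\qquad \theta_j=M\,k^{\,p-1-j}\quad(0\le j<p).
\]
Then $k\ge2$ and $\theta_0\ge k^p\ge N+1$. A threshold above $N+1$ has the same effect as $N+1$ and is stored as such.

Algorithm~\ref{alg:trace} handles the hops from left to right. Every call therefore starts at the node up to which the result has been written. This is why one saved configuration is enough, whatever the depth of the recursion.

\begin{algorithm}[t]
\caption{Traceback. The initial call is $\textsc{Trace}(N+1,0)$.}\label{alg:trace}
\textbf{Precondition:} The global configuration $\kappa$ is at a node $u$, and $(u,v)$ is a $\theta_j$-hop.\\
\textbf{Postcondition:} $\seg(u,v)$ has been appended to the output, and $\kappa$ is at $v$.
\begin{algorithmic}[1]
\Procedure{Trace}{$v,j$}
\If{$j=p-1$}
  \State $(w_0,\ldots,w_\ell)\gets\textsc{Split}(\kappa,v,\theta_j,1)$
  \State write the labels of $w_1,\ldots,w_\ell$
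\Else
  \State $\kappa'\gets$ a copy of $\kappa$
  \State $(w_0,\ldots,w_\ell)\gets\textsc{Split}(\kappa',v,\theta_j,\theta_{j+1})$
  \State discard $\kappa'$
  \For{$i=1$ \textbf{to} $\ell$}
    \State $\textsc{Trace}(w_i,j+1)$
  \EndFor
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Traceback]\label{thm:main}
For every integer $p\ge2$, the result of $\Prog$ can be written to the output, from left to right, in time $O(pT)$ and space $O(S+pN^{1/p})$. Every step of $\Prog$ is simulated exactly $p$ times. For $p=2$, the simulation consists of two consecutive runs of $\Prog$.
\end{theorem}

\begin{proof}
\emph{Correctness.} We show by downward induction on $j$ that the precondition of \textsc{Trace} implies its postcondition. For $j=p-1$, Proposition~\ref{prop:split}(a) says that consecutive returned nodes form $1$-hops. They are thus all the nodes on the path from $u$ to $v$. Moreover, \textsc{Split} has advanced $\kappa$ to $v$.

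For $j<p-1$, the call of \textsc{Split} leaves $\kappa$ at $w_0=u$. Each $(w_{i-1},w_i)$ is a $\theta_{j+1}$-hop. By induction, the $i$-th recursive call writes $\seg(w_{i-1},w_i)$ and moves $\kappa$ to $w_i$, which establishes the precondition of the next call. The concatenation of these strings is $\seg(u,v)$. The initial call satisfies the precondition because $\theta_0\ge N+1$.

\emph{Space.} At most two configurations exist at any time, and at most one call of \textsc{Split} is active. That call has $B/\theta\le\max(k,M)=M$ and uses $O(R+M)$ words. Each of the at most $p-1$ suspended calls of \textsc{Trace} keeps a list of at most $k+2$ nodes. The total is $O(S+M+pk)=O(S+pN^{1/p})$.

\emph{Time.} For each $j$, the hops of the calls at depth $j$ form a chain from $0$ to $N+1$. These calls together simulate each step of $\Prog$ once, in time $O(T)$.

In addition, each call spends time $O(S)$ on copying and initialization. Let $h_j$ be the number of calls at depth $j$, so that $h_0=1$. By Proposition~\ref{prop:split}(b), all hops produced by a call at depth $j<p-1$, except its last one, advance the node number by at least $\theta_{j+1}$. Hence $h_{j+1}\le h_j+(N+1)/\theta_{j+1}$. The thresholds decrease by a factor $k\ge2$ and end at $M$, so
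\[
h_j\le1+2(N+1)/M\qquad(0\le j<p).
\]
Since $S\le M$, the additional time at each depth is $O(S+N)=O(T)$.

For $p=2$, the call at depth $0$ runs $\Prog$ once. The calls at depth $1$ run it a second time, each continuing where the previous one stopped.
\end{proof}

\begin{corollary}\label{cor:main}
The result of $\Prog$ can be written
\begin{enumerate}
\item[(a)] with two runs, in time $O(T)$ and space $O(S+\sqrt N)$;
\item[(b)] in time $O(T)$ and space $O(S)$, if $N\le S^{c}$ for a constant $c$;
\item[(c)] in time $O(T(1+\log N/\log M))$ and space $O(M)$, for every budget $M\ge S+\log^2(N+1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $p=2$ for (a) and $p=\max(2,\lceil c\rceil)$ for (b). For (c), take $p=2+\lceil2\log(N+1)/\log M\rceil$. Then $N^{1/p}\le\sqrt M$ and $p=O(\sqrt M)$.
\end{proof}

\section{Example}
\label{sec:example}

Consider a run with three states and four layers, whose path tree is given by
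\[
\begin{array}{c|ccc|ccc|ccc|ccc|c}
x&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
\pi(x)&0&0&0&1&3&3&4&6&6&7&9&9&12
\end{array}
\]
where $13$ is the return node. With $\theta=3$, the first pass forms the pieces
\[
\{0,1,2\},\quad\{3,5,6\},\quad\{4,7,10\},\quad\{8\},\quad\{9,11,12\}.
\]
The pieces do not follow the layers. The thin branch $4,7,10$ stays in one piece for three layers, whereas the branch below $3$ is cut after two.

When node $13$ is created, its source register is tagged with the last piece. The parent pointers give the list $0,3,9,13$. The second pass stores $\tcap_3(0)$, $\tcap_3(3)$ and $\tcap_3(9)$, one after the other, and writes the labels of $3$, then of $6,9$, and then of $12$. It never stores the branch below $4$, although that branch is alive until the last step.

\section{Use Cases}
\label{sec:uses}

Many algorithms compute distances in a graph one layer at a time. The next proposition lets us use them without knowing how they work. A graph is \emph{layered} if its nodes are divided into layers $0,\ldots,n$, and every edge stays within a layer or leads to the next one.

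\begin{proposition}\label{prop:layers}
Let $G$ be a weighted layered graph without negative cycles, with a source in layer $0$ and a reachable target in layer $n\ge1$. Suppose that each layer has at most $m$ nodes and at most $e\ge m$ edges starting in it, and that the edges leaving a node can be listed in constant time each. Suppose also that a deterministic algorithm produces the distances from the source layer by layer, in time $T_0$ and space $S_0$.

Then a register program returns a shortest path to the target, in time $O(T_0+ne)$ and space $O(S_0+m)$, with at most $(n+1)m$ appends.
\end{proposition}

\begin{proof}
Keep a distance and a register for each node in the two most recent layers. Call an edge $(x,y)$ \emph{tight} if $\mathit{dist}(y)=\mathit{dist}(x)+\mathit{weight}(x,y)<\infty$. When the distances of layer $t$ are available, scan the tight edges that enter it from layer $t-1$. Continue with a graph search along the tight edges inside layer $t$. For $t=0$, start the search at the source, whose register is empty. When a node $y$ is first reached, by an edge $(x,y)$, execute $r_y:=r_x\cdot(x,y)$.

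A shortest path consists of tight edges and never returns to an earlier layer. The search therefore reaches every node of finite distance. By induction, $r_y$ then contains a path of weight $\mathit{dist}(y)$. Each layer takes time $O(e)$ and at most $m$ appends.
\end{proof}

We use two published algorithms. Myers and Miller~\cite{myersmiller} reduce the alignment of a string of length $n$ with a regular expression of size $m$ to a shortest path problem. Their graph has $n+1$ layers of size $O(m)$. For nonnegative edit costs, they compute its distances layer by layer in time $O(nm)$ and space $O(m)$.

Jain, Zhang, Gao and Aluru~\cite{jain} treat alignment with a walk in an arbitrary directed graph that has $m$ letter-labeled vertices and $e\ge m$ edges. Edits are applied to the string, with a fixed substitution cost and linear gap costs. Their alignment graph has $O(m)$ nodes and $O(e)$ edges per layer. They compute its distances layer by layer in time $O(ne)$ and space $O(m)$.

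\begin{corollary}\label{cor:uses}
Fix $\varepsilon>0$. Each of the following can be written to the output in time $O(ne)$ and space $O(m+n^\varepsilon)$:
\begin{enumerate}
\item a Viterbi path of an automaton with $m$ states and $e\ge m$ transitions;
\item an optimal alignment with a regular expression of size $m$, where $e=m$;
\item an optimal alignment with a graph that has $m$ vertices and $e\ge m$ edges;
\item a shortest walk with at most $n$ edges between two vertices of a weighted graph that has $m$ vertices and $e\ge m$ edges.
\end{enumerate}
In the first three cases, $n$ is the length of the input string. If $n\le m^{O(1)}$, then space $O(m)$ suffices. Alternatively, two runs and space $O(m+\sqrt{nm})$ suffice.
\end{corollary}

\begin{proof}
In each case there is a register program with $T=O(ne)$, $S=O(m)$ and $N=O(nm)$. For the first case it is the loop in the introduction. For the second and third it is given by Proposition~\ref{prop:layers}. For the fourth, use $n+1$ copies of the vertex set as layers. Let each edge lead to the next layer, and join each vertex to its next copy with weight $0$. The distances of a layer then follow from those of the previous layer in time $O(e)$.

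Now apply Theorem~\ref{thm:main} with $p=\max(2,\lceil2/\varepsilon\rceil)$. We have $(nm)^{1/p}\le\max(n,m)^{2/p}\le m+n^\varepsilon$. The last two claims follow from Corollary~\ref{cor:main}.
\end{proof}

The simulation returns exactly the result of the given program, so it preserves any rule for breaking ties. For example, the ordered simulation of~\cite{twopass} becomes a register program if the bit-code of the path to each state is kept in a register. Greedy parses are therefore also computable in time $O(nm)$ and space $O(m+n^\varepsilon)$.

The method extends from optimal paths to random paths. Suppose that the transitions at position $t$ have nonnegative weights $W_t(q',q)$. Let the weight of a path be the product of its transition weights and a nonnegative initial weight. For a hidden Markov model, the normalized weights are the posterior distribution of the hidden states.

\begin{corollary}
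If the total weight is positive, a path can be sampled with probability proportional to its weight using $O(ne)$ operations and $O(n+m)$ memory cells. Here arithmetic on reals and drawing a uniform real count as single operations.
\end{corollary}

\begin{proof}
Draw and store independent uniform numbers $U_1,\ldots,U_{n+1}\in[0,1)$, and regard them as part of the input. Let $\alpha_0$ be the initial weights, and compute $\alpha_t(q)=\sum_{q'}\alpha_{t-1}(q')W_t(q',q)$. When $\alpha_t(q)>0$, choose as the predecessor of $q$ the first $q'$ at which the partial sum exceeds $U_t\alpha_t(q)$. Use $U_{n+1}$ in the same way to choose the last state in proportion to $\alpha_n$. This is a register program, and Corollary~\ref{cor:main}(a) gives the bounds.

The states $q_t,\ldots,q_n$ of the result depend only on $U_{t+1},\ldots,U_{n+1}$. Given these states, $q_{t-1}$ equals $q'$ with probability $\alpha_{t-1}(q')W_t(q',q_t)/\alpha_t(q_t)$. The product of these probabilities telescopes to the normalized weight of the path.
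\end{proof}

\section{Lower Bounds}
\label{sec:lower}

In this section, algorithms are deterministic and may perform arbitrary computation. An algorithm has \emph{$s$ bits of state} if it has at most $2^s$ internal states, which include everything except the input and the output already written.

\subsection{Number of Runs}

When $N$ is not polynomial in the available memory, Corollary~\ref{cor:main}(c) has a nonconstant overhead. We show that this is necessary, even with random access to the input.

Let $d\ge1$ and $K\ge2$ be integers, and put $q=4d$ and $n=K^{d+1}$. The input is $x\in\mathbb Z_q^n$. For $1\le j\le d+1$, divide the positions into consecutive \emph{blocks of level $j$}, each of length $K^j$. A block of level at most $d$ is \emph{null} if its values sum to $0$ modulo $q$. A position \emph{survives} if it lies in no null block. The task is to write the surviving positions in increasing order.

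A register program solves this with $T=O(n)$, $S=O(d)$ and $N=n$. It appends each position to a register $r$ and maintains the running sum modulo $q$. At the start of a block of level at most $d$, it saves $r$ and the sum. At the end of the block, it restores $r$ if the sum has its saved value. Blocks that end together are handled from the lowest level upwards. There are $O(n)$ blocks in total.

\begin{theorem}\label{thm:runs}
Let $s$ be an integer with $\log n\le s\le K/(80d)$. Every algorithm with $s$ bits of state that solves this task reads input values at least $dn/4$ times on some input.
\end{theorem}

\begin{proof}
We may assume that a step either reads one value or writes one position. Let $x$ be uniformly random, and put $c=20ds\le K/4$.

Fix a block $I$ of level $j+1\ge2$ and a state $\sigma$, and start the algorithm in $\sigma$. The \emph{children} of $I$ are the $K$ blocks of level $j$ inside it. We say that this execution \emph{bets} on a child $J$ if it has not read all of $J$ when it first writes a position of $J$. The bet is \emph{won} if $J$ is not null.

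Expose the values of $x$ as they are read, and expose the rest of $J$ whenever a bet on $J$ is placed. The children are disjoint, and each is bet on at most once. At the moment of a bet, some value in $J$ is therefore still unexposed, and the sum of $J$ is uniform given everything exposed so far. The probability that at least $c$ bets are placed, and the first $c$ are all won, is thus at most
\[
(1-1/q)^c\le\exp(-5s).
\]
There are at most $n2^s\le4^s$ pairs $(I,\sigma)$. The probability that this happens for some pair is at most $4^s\exp(-5s)<1/2$.

Each position fails to survive with probability at most $d/q=1/4$. By Markov's inequality, at least $n/2$ positions survive with probability at least $1/2$. We can hence fix an input with at least $n/2$ survivors for which no pair $(I,\sigma)$ wins its first $c$ bets.

Consider the actual execution on this input. Call a block \emph{live} if it contains a survivor. For a live block $J$, let $\tau(J)$ be the step that writes its first survivor. Let $I$ be a live block of level $j+1\ge2$, and let $\sigma$ be the state just before step $\tau(I)$. The execution from $\sigma$ writes only survivors, so it wins all its bets. It therefore bets on fewer than $c\le K/4$ children of $I$. Every other live child $J$ is read completely during the steps in $[\tau(I),\tau(J))$. Charge these reads to level $j$.

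The live blocks of level $j$ cover at least $n/2$ positions, and those that are bet on cover at most $n/4$. So at least $n/4$ reads are charged to each level $j=1,\ldots,d$. If $J_1\subset\cdots\subset J_{d+1}$ are the blocks containing a given position, then the intervals $[\tau(J_{j+1}),\tau(J_j))$ for live $J_j$ are pairwise disjoint. No read is charged twice.
\end{proof}

\begin{corollary}[Optimal overhead]\label{cor:tight}
Fix a constant $C\ge1$. Let $M$ be a sufficiently large integer, and let $d\ge1$ be such that $n=M^{3(d+1)}$ satisfies $\log^2n\le M$. Consider algorithms with at most $CM\log n$ bits of state.
\begin{enumerate}
\item[(a)] There is a register program with $T=O(n)$, $S=O(M)$ and $N=n$ whose result such algorithms need time $\Omega(T\log N/\log M)$ to write.
\item[(b)] There is a weighted automaton with $O(M)$ states for which such algorithms need $\Omega(n\log n/\log M)$ reads of input letters to write an optimal path.
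\end{enumerate}
\end{corollary}

\begin{proof}
Take $K=M^3$ and $s=\lceil(C+2)M\log n\rceil$. Since $d\le\log n\le\sqrt M$, we have $80ds=O(M^2)$, which is at most $K$ for large $M$. Also $d=\Theta(\log n/\log M)$. Theorem~\ref{thm:runs} and the program preceding it give (a).

For (b), let the $i$-th letter contain $x_i$ and indicate which blocks start and end at $i$. The automaton has a state $\circ$, which is initial and final, and states $(j,z)$ for $1\le j\le d$ and $z\in\mathbb Z_q$. These are $4d^2+1=O(M)$ states. There is a loop of weight $1$ at $\circ$ on every letter, and all other transitions have weight $0$. On the first letter of a block of level $j$, the automaton may move from $\circ$ to $(j,x_i)$. It then accumulates the sum of the block. On the last letter of the block, it returns to $\circ$ if the sum is $0$ and has no transition otherwise.

An accepting path thus skips disjoint null blocks and pays for every other position. The maximal null blocks are disjoint and cover exactly the positions that do not survive. So an optimal path takes the loop exactly at the survivors. An algorithm that writes such a path can be made to list the survivors with $\log n+O(1)$ further bits, and Theorem~\ref{thm:runs} applies.
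\end{proof}

Part (b) bounds how often the input is read. It is not a lower bound on the time for Viterbi decoding, where one step of the forward algorithm costs more than one read.

\subsection{Two Passes}

A \emph{two-pass algorithm} reads its input twice from left to right and may write output at any time. By Corollary~\ref{cor:uses}, such an algorithm can write a Viterbi path using $O(m+\sqrt{nm})$ words. For $n\ge m$, this is optimal up to the word size, even without weights.

\begin{theorem}\label{thm:twopass}
For all $g\ge2$ and $B\ge1$ there are an automaton with $m=4g$ states over six letters and a length $n$ with $2gB^2\le n\le5gB^2$ such that the following holds. Every two-pass algorithm that writes the states of an accepting path, for each accepted input of length $n$, has at least $gB-1\ge\sqrt{nm/20}-1$ bits of state.
\end{theorem}

\begin{proof}
The states are the triples $(c,b,y)\in\mathbb Z_g\times\{0,1\}^2$. The states $(c,0,0)$ are initial, and those with $c=0$ are final. The letters are $0,1,\bar0,\bar1,\#$ and $\$$. The transitions from $(c,b,y)$ lead
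\begin{itemize}
\item on $\#$, to $(c,0,0)$ and to $(c,1,0)$;
\item on $y'\in\{0,1\}$, to $(c,b,y')$;
\item on $\bar z$, to $(c+1,b,0)$, provided that $c\ne0$ or $z=b$;
\item on $\$$, to $(c+1,b,0)$.
\end{itemize}
Put $L=2gB$. We use the inputs
\[
\#\,Y_1\,\bar Z_1\ \cdots\ \#\,Y_B\,\bar Z_B\ \ \$^{\gamma}\,0^{g-\gamma},
\]
where $Y_i\in\{0,1\}^L$, $Z_i=Z_{i,0}\ldots Z_{i,g-1}\in\{0,1\}^g$ and $0\le\gamma<g$. We call the last $g$ letters the \emph{tail}. The length is $n=B(1+L+g)+g$, which lies in the stated range.

Each such input has exactly one accepting path. It starts with $c=-\gamma$. The state after the $i$-th $\#$ has $b=Z_{i,\gamma}$, and the next $L$ states spell $Y_i$.

Suppose that an algorithm has $s<gB-1$ bits of state. Call $(i,\gamma)$ \emph{late} for $(Y,Z)$ if the state after the $i$-th $\#$ has not been written when the second pass is about to read $\bar Z_i$. In that case, the output still to be written determines $Y_i$. This output depends only on the current internal state and the rest of the input. If everything but $Y_i$ is fixed, then $(i,\gamma)$ is therefore late for at most $2^s$ values of $Y_i$. The fraction of pairs $(Y,Z)$ with some late $(i,\gamma)$ is at most $gB\,2^{s-L}\le gB\,2^{-gB}\le1/2$.

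Consider a pair $(Y,Z)$ with no late $(i,\gamma)$. Let $\sigma$ be the internal state in the first pass just before the tail. Nothing has been written at that point, since the first state of the path depends on $\gamma$. We claim that $\sigma$ and $Y$ determine $Z$. Suppose that $Z_1,\ldots,Z_{i-1}$ are known. For each $\gamma$, run the algorithm from $\sigma$ through the tail, and then through the second pass up to just before $\bar Z_i$. Its output reveals $Z_{i,\gamma}$. This determines $Z_i$, and the claim follows by induction.

There are at least $2^{BL+gB-1}$ such pairs $(Y,Z)$, and at most $2^{s+BL}$ pairs $(\sigma,Y)$. Hence $s\ge gB-1$, a contradiction.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We relate our method to earlier work and mention some questions that it leaves open.

\paragraph{Path trees.}
The streaming parser of Grathwohl, Henglein and Rasmussen~\cite{optimal} prunes the path tree and writes the part shared by all remaining paths. The Treeterbi~\cite{treeterbi} and on-line Viterbi~\cite{sramek} algorithms had applied the same principle to hidden Markov models. These methods use little memory when competing paths die quickly, but have no such guarantee in the worst case. Kleenex~\cite{kleenex} represents the tree by a bounded skeleton and string registers. We take this separation from there, and the use of a small first-pass record to guide a second pass from~\cite{twopass}. Dividing a tree into connected parts of bounded size is also a standard technique~\cite{frederickson}. Our division is made from the root downwards, as the tree grows, and without storing the tree.

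\paragraph{Checkpoints and midpoints.}
Checkpointing~\cite{binder,grice,griewank,tarnas} saves whole configurations, and Newberg~\cite{newberg} determined its optimal schedule. We save one configuration, and otherwise only single nodes. Carrying a tag forward to find where a path crosses a fixed layer is known from the forward variant of Hirschberg's algorithm~\cite{powell}. Frontier search~\cite{korf} and sparse-memory graph search~\cite{zhou} use similar relay nodes. The new ingredient here is the rule that places these nodes by counting descendants. General constructions for dynamic programs of bounded width were given by Bodlaender and Telle~\cite{bodlaender} and by Nye~\cite{nye}. They have logarithmic overheads.

\paragraph{Regular expressions.}
Bille and G{\o}rtz~\cite{bille} compute a parse in time $O(nm)$ and space $O(n+m)$, using the recursive decomposition of Thompson automata. Uezato~\cite{uezato} obtains the same bounds for POSIX parses. Both results concern exact matching of regular expressions. Corollary~\ref{cor:uses} allows weights and arbitrary automata, and needs less than linear working space in $n$.

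\paragraph{Sampling.}
Lam and Meyer~\cite{lam} draw predecessors during the forward pass in order to collect counts along a sampled path. Our sampler makes its choices in the same way. It shares one random number among all states of a layer, so that the choices can be repeated in the second pass.

\paragraph{Lower bounds.}
The union bound over internal states in Theorem~\ref{thm:runs} follows Borodin and Cook~\cite{borodin}. Charging each read to one level of a hierarchy of intervals follows P\u{a}tra\c{s}cu and Demaine~\cite{patrascu}.

\paragraph{Future work.}
Our programs cannot concatenate two registers, so dynamic programs whose solutions are trees are not covered. The tags take a word per register. For unweighted automata, where acceptance needs only $O(m)$ bits, we do not know whether a path can be found in that space with constant overhead. We have not evaluated the algorithm experimentally.

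\section{Conclusions}

We have shown that the path behind the value of a dynamic program can be recovered with constant overhead in both time and space, whenever the running time is polynomial in the space. Beyond that range, the overhead of our simulation grows at the optimal rate. In particular, Viterbi decoding and alignment to regular expressions and graphs need only two passes and linear space. The method requires no separators and no reversed recurrence, only a forward computation that can be repeated.

\begin{thebibliography}{99}\small

\bibitem{bille} P.~Bille and I.~L. G{\o}rtz. From regular expression matching to parsing. \emph{Acta Informatica} 59, 2022.

\bibitem{binder} J.~Binder, K.~Murphy and S.~Russell. Space-efficient inference in dynamic probabilistic networks. In \emph{Proc.\ IJCAI}, 1997.

\bibitem{bodlaender} H.~L. Bodlaender and J.~A. Telle. Space-efficient construction variants of dynamic programming. \emph{Nordic Journal of Computing} 11(4), 2004.

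\bibitem{borodin} A.~Borodin and S.~Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM Journal on Computing} 11(2), 1982.

\bibitem{sieve} M.~Ciaperoni, A.~Gionis, A.~Katsamanis and P.~Karras. SIEVE: A space-efficient algorithm for Viterbi decoding. In \emph{Proc.\ SIGMOD}, 2022.

\bibitem{frederickson} G.~N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. \emph{SIAM Journal on Computing} 14(4), 1985.

\bibitem{twopass} N.~B.~B. Grathwohl, F.~Henglein, L.~Nielsen and U.~T. Rasmussen. Two-pass greedy regular expression parsing. In \emph{Proc.\ CIAA}, 2013.

\bibitem{optimal} N.~B.~B. Grathwohl, F.~Henglein and U.~T. Rasmussen. Optimally streaming greedy regular expression parsing. In \emph{Proc.\ ICTAC}, 2014.

\bibitem{kleenex} B.~B. Grathwohl, F.~Henglein, U.~T. Rasmussen, K.~A. S{\o}holm and S.~P. T{\o}rholm. Kleenex: Compiling nondeterministic transducers to deterministic streaming transducers. In \emph{Proc.\ POPL}, 2016.

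\bibitem{grice} J.~A. Grice, R.~Hughey and D.~Speck. Reduced space sequence alignment. \emph{Computer Applications in the Biosciences} 13(1), 1997.

\bibitem{griewank} A.~Griewank. Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation. \emph{Optimization Methods and Software} 1(1), 1992.

\bibitem{hirschberg} D.~S. Hirschberg. A linear space algorithm for computing maximal common subsequences. \emph{Communications of the ACM} 18(6), 1975.

\bibitem{jain} C.~Jain, H.~Zhang, Y.~Gao and S.~Aluru. On the complexity of sequence-to-graph alignment. \emph{Journal of Computational Biology} 27(4), 2020.

\bibitem{treeterbi} E.~Keibler, M.~Arumugam and M.~R. Brent. The Treeterbi and Parallel Treeterbi algorithms: efficient, optimal decoding for ordinary, generalized and pair HMMs. \emph{Bioinformatics} 23(5), 2007.

\bibitem{korf} R.~E. Korf, W.~Zhang, I.~Thayer and H.~Hohwald. Frontier search. \emph{Journal of the ACM} 52(5), 2005.

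\bibitem{lam} T.~Y. Lam and I.~M. Meyer. Efficient algorithms for training the parameters of hidden Markov models using stochastic expectation maximization (EM) training and Viterbi training. \emph{Algorithms for Molecular Biology} 5, 2010.

\bibitem{myersmiller} E.~W. Myers and W.~Miller. Approximate matching of regular expressions. \emph{Bulletin of Mathematical Biology} 51(1), 1989.

\bibitem{newberg} L.~A. Newberg. Memory-efficient dynamic programming backtrace and pairwise local sequence alignment. \emph{Bioinformatics} 24(16), 2008.

\bibitem{nye} L.~Nye. Universal Hirschberg for width bounded dynamic programs. arXiv preprint, 2025.

\bibitem{patrascu} M.~P\u{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM Journal on Computing} 35(4), 2006.

\bibitem{powell} D.~R. Powell, L.~Allison and T.~I. Dix. A versatile divide and conquer technique for optimal string alignment. \emph{Information Processing Letters} 70(3), 1999.

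\bibitem{thesis} U.~T. Rasmussen. \emph{Stream Processing Using Grammars and Regular Expressions}. PhD thesis, University of Copenhagen. arXiv:1704.08820, 2017.

\bibitem{sramek} R.~\v{S}r\'amek, B.~Brejov\'a and T.~Vina\v{r}. On-line Viterbi algorithm for analysis of long biological sequences. In \emph{Proc.\ WABI}, 2007.

\bibitem{tarnas} C.~Tarnas and R.~Hughey. Reduced space hidden Markov model training. \emph{Bioinformatics} 14(5), 1998.

\bibitem{uezato} Y.~Uezato. Product-linear POSIX parsing. arXiv:2611.34904, 2026.

\bibitem{viterbi} A.~J. Viterbi. Error bounds for convolutional codes and an asymptotically optimum decoding algorithm. \emph{IEEE Transactions on Information Theory} 13(2), 1967.

\bibitem{zhou} R.~Zhou and E.~A. Hansen. Sparse-memory graph search. In \emph{Proc.\ IJCAI}, 2003.

\end{thebibliography}

\end{document}
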